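\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Mp}{\mathcal{M}^{+}(\R^n)}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[The enhanced Wolff inequality]
{A short proof of the enhanced Wolff inequality for intrinsic nonlinear potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Verbitsky showed that the intrinsic nonlinear potential of the equation
$-\Delta_p u=\sigma u^q$ in $\R^n$, $0<q<p-1$, has the same $L^r$ norm, up to
constants, as the corresponding maximal function. We give a short proof of this
theorem and of its fractional version. The intrinsic potential is the Wolff
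potential of a superadditive set function, and for such set functions the
inequality follows from two applications of Vitali's covering lemma. The proof
uses no dyadic model, no good-$\lambda$ inequality, and no solutions of the
equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

This note gives a short proof of a theorem of Verbitsky \cite{V2} which arises
in the study of the problem
\begin{equation}\label{pde}
\begin{cases}
-\Delta_p u=\sigma u^q,\quad u\ge 0\quad\text{in }\R^n,\\
\liminf\limits_{x\to\infty}u(x)=0.
\end{cases}
\end{equation}
Here $1<p<\infty$, the exponent $q$ lies in the \emph{sub-natural} range
$0<q<p-1$, and $\sigma$ belongs to the class $\Mp$ of nonnegative locally finite
Borel measures. Solutions and supersolutions are $p$-superharmonic functions in
$L^q_{\rm loc}(\sigma)$, and are called nontrivial unless they vanish
$\sigma$-a.e. All balls below are open.

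Two potentials govern \eqref{pde}. One is the case $\alpha=1$ of the
Havin--Maz'ya--Wolff potential \cite{HM}, \cite{HW},
\[
\W_{\alpha,p}\nu(x)=\int_0^\infty
\left(\frac{\nu(B(x,\rho))}{\rho^{n-\alpha p}}\right)^{\frac1{p-1}}
\frac{d\rho}{\rho},\qquad \nu\in\Mp .
\]
The other is due to Cao and Verbitsky \cite{CV}. For $1<p<n$ and a ball $B$, let
$\varkappa(B)\in[0,\infty]$ be the best constant in
\begin{equation}\label{varkappa}
\left(\int_B\varphi^q\,d\sigma\right)^{\frac1q}
\le\varkappa(B)\,\|\Delta_p\varphi\|_{L^1(\R^n)}^{\frac1{p-1}}.
\end{equation}
The test functions $\varphi$ are $p$-superharmonic in $\R^n$ with
$\liminf_{x\to\infty}\varphi(x)=0$, and the norm on the right is the total mass
of the measure $-\Delta_p\varphi$. The \emph{intrinsic} potential and its
maximal function are
\begin{align}
\K_{p,q}\sigma(x)&=\int_0^\infty
\left(\frac{\varkappa(B(x,\rho))^{\frac{q(p-1)}{p-1-q}}}{\rho^{n-p}}\right)^{\frac1{p-1}}
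\frac{d\rho}{\rho},\label{K}\\
\M_{p,q}\sigma(x)&=\sup_{\rho>0}
\left(\frac{\varkappa(B(x,\rho))^{\frac{q(p-1)}{p-1-q}}}{\rho^{n-p}}\right)^{\frac1{p-1}}.
\label{M}
\end{align}

Their role is explained by \cite[Theorem 1.1]{CV}: \textit{Let $1<p<n$ and
$\sigma\ne0$. If neither $\W_{1,p}\sigma$ nor $\K_{p,q}\sigma$ is identically
infinite, then \eqref{pde} has a positive solution such that
\begin{equation}\label{bilateral}
c^{-1}u\le(\W_{1,p}\sigma)^{\frac{p-1}{p-1-q}}+\K_{p,q}\sigma\le c\,u,
\qquad c=c(p,q,n).
\end{equation}
Every nontrivial supersolution satisfies the second of these inequalities.}
The search for solutions in $L^r(\R^n)$ thus leads to the $L^r$ norm of
$\K_{p,q}\sigma$.

For potentials of measures such norms are well understood. Replacing the
integral over $\rho$ in $\W_{\alpha,p}\nu$ by a supremum gives an equivalent
$L^r$ norm. This fact, which contains Wolff's inequality \cite{HW}, is due to
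Muckenhoupt and Wheeden \cite{MW} for $p=2$, and to Jawerth, P\'erez and Welland
\cite{JPW} in general. Honz\'\i k and Jaye \cite{HJ} derived it from a sharp
good-$\lambda$ inequality. The set function in \eqref{K} is not a measure, so
these results do not apply to it. Verbitsky obtained an analogue of Wolff's
inequality for $\K_{p,q}\sigma$ in \cite{V1}, and then the following enhanced
version \cite[Theorem 1.1]{V2}.

\begin{Thm}\label{thm1}
Let $1<p<\infty$, $0<q<p-1$, $0<r<\infty$, and $\sigma\in\Mp$.

{\rm (i)} If $p<n$ and $r>\frac{n(p-1)}{n-p}$, then
\[
\int_{\R^n}(\K_{p,q}\sigma)^r\,dx\approx\int_{\R^n}(\M_{p,q}\sigma)^r\,dx,
\]
with constants depending only on $p,q,r,n$.

{\rm (ii)} If $p<n$ and $r\le\frac{n(p-1)}{n-p}$, or if $p\ge n$, then
$\K_{p,q}\sigma\notin L^r(\R^n)$ unless $\sigma=0$.
\end{Thm}

The meaning of $\varkappa(B)$ for $p\ge n$ is discussed in Remark \ref{rem-n}.
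As in \cite{V2}, Theorem \ref{thm1} is a case of a result of fractional order,
in which $\K_{\alpha,p,q}\sigma$ and $\M_{\alpha,p,q}\sigma$ are the analogues of
\eqref{K} and \eqref{M} defined in Sec.~\ref{sec2}.

\begin{Thm}\label{thm2}
Let $1<p<\infty$, $0<q<p-1$, $0<\alpha<\frac np$, $0<r<\infty$, and
$\sigma\in\Mp$. Then
\[
\|\K_{\alpha,p,q}\sigma\|_{L^r(\R^n)}\approx\|\M_{\alpha,p,q}\sigma\|_{L^r(\R^n)},
\]
with constants depending only on $\alpha,p,r,n$. Both sides are infinite if
$r\le\frac{n(p-1)}{n-\alpha p}$ and $\sigma\ne0$.
\end{Thm}

These potentials belong to the integral equation
\begin{equation}\label{inteq}
u=\W_{\alpha,p}(u^q\,d\sigma)\quad\text{in }\R^n,\qquad
0\le u\in L^q_{\rm loc}(\sigma).
\end{equation}
We require \eqref{inteq}, or the inequality $\ge$ for supersolutions, at every
point. The result quoted in \eqref{bilateral} holds for \eqref{inteq} with
$\W_{\alpha,p}\sigma$ and $\K_{\alpha,p,q}\sigma$, and with $c$ depending also on
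$\alpha$; see \cite[Sec.~4]{CV}, \cite[Sec.~3]{V3}. We use it only to deduce the
following existence criterion. Theorem \ref{thm2} and this criterion together
contain \cite[Theorem 1.7]{V2}.

\begin{Cor}\label{cor}
Under the hypotheses of Theorem \ref{thm2}, let $\sigma\ne0$. Then \eqref{inteq}
has a nontrivial (super)solution in $L^r(\R^n)$ if and only if
$\M_{\alpha,p,q}\sigma\in L^r(\R^n)$. For $p<n$, the same is true of \eqref{pde}
and $\M_{p,q}\sigma$.
\end{Cor}

The only earlier proof of Theorem \ref{thm1} known to us is that of \cite{V2}.
It transfers the problem to a dyadic model, with the help of the bilateral
estimates and the inequality of \cite{JPW}. It then applies a norm equivalence
for dyadic sums from \cite{COV}, and compares the embedding constants of cubes
with integrals of solutions to localized equations
\cite[Lemma 4.2 and Corollary 4.3]{CV}. The cases $p\ge2$ and $p<2$ are treated
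separately.

The present proof needs none of this. We check from the definition that the set
function in the intrinsic potential is superadditive. It follows by Vitali's
lemma that few points are centers of two ``heavy'' balls of very different
radii. The theorem is then obtained by summing a geometric series. Apart from
Vitali's lemma, the proof of Theorem \ref{thm2} is self-contained. For Theorem
\ref{thm1} we also need the standard comparison \eqref{compare} between the two
definitions of the embedding constants.

Several of the ideas have precedents. Superadditivity up to a constant is
implicit in the estimates from \cite{CV} just mentioned, and is exploited in
that form in \cite[Lemma 3.4]{V2}. Raising a localized operator norm to a power
which makes it superadditive is a familiar device for operators between Lebesgue
or Sobolev spaces; see Vodop'yanov and Ukhlov \cite{VU}. The covering argument is
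a Calder\'on--Zygmund selection followed by the usual proof of the weak type
maximal inequality, and its geometric gain across scales also drives
\cite[Sec.~2]{HJ}. What we add is the direct proof of Lemma \ref{lem-super}, and
the use of the two-scale maximal functions \eqref{Sk} in place of a
good-$\lambda$ inequality.

Sec.~\ref{sec2} fixes the definitions. Sec.~\ref{sec3} contains the three lemmas
which make up the argument. The theorems and the corollary are deduced in
Sec.~\ref{sec4}.

\section{Nonlinear potentials}\label{sec2}

Let $1<p<\infty$, $0<q<p-1$, $0<\alpha<\frac np$, and $\sigma\in\Mp$. We write
\begin{equation}\label{param}
d=n-\alpha p\in(0,n),\qquad s=\frac1{p-1},\qquad\theta=\frac q{p-1}\in(0,1).
\end{equation}
For a ball $B$, let $\kappa(B)\in[0,\infty]$ be the best constant in
\begin{equation}\label{kappa}
\int_B(\W_{\alpha,p}\nu)^q\,d\sigma\le\kappa(B)^q\,\nu(\R^n)^\theta,
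\qquad\nu\in\Mp\ \text{finite}.
\end{equation}
By homogeneity, $\kappa(B)^q$ is the supremum of the left side over all
probability measures $\nu$. Put
\begin{equation}\label{Lambda}
\Lambda(B)=\kappa(B)^{\frac{q}{1-\theta}}=\kappa(B)^{\frac{q(p-1)}{p-1-q}}.
\end{equation}

For any function $\lambda$ from balls to $[0,\infty]$, define
\begin{equation}\label{WM}
\begin{gathered}
f_\lambda(x,\rho)=\left(\frac{\lambda(B(x,\rho))}{\rho^d}\right)^s,\\
W_\lambda(x)=\int_0^\infty f_\lambda(x,\rho)\,\frac{d\rho}{\rho},\qquad
M_\lambda(x)=\sup_{\rho>0}f_\lambda(x,\rho).
\end{gathered}
\end{equation}
Thus $W_\sigma=\W_{\alpha,p}\sigma$. The fractional intrinsic potential of
\cite{CV} and its maximal function are
\[
\K_{\alpha,p,q}\sigma=W_\Lambda,\qquad\M_{\alpha,p,q}\sigma=M_\Lambda .
\]

For any Borel measure $\omega$, the function $\omega(B(x,\rho))$ is lower
semicontinuous in $(x,\rho)$ by Fatou's lemma. The same holds for
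$\kappa(B(x,\rho))^q$ and $\varkappa(B(x,\rho))^q$, which are suprema of such
functions. This takes care of all questions of measurability.

If $B=B(x,\rho)$, then $\W_{\alpha,p}\delta_x\ge(ds)^{-1}\rho^{-ds}$ on $B$.
Taking $\nu=\delta_x$ in \eqref{kappa}, we get
$\sigma(B)\le(ds)^q\rho^{d\theta}\Lambda(B)^{1-\theta}$, that is,
\begin{equation}\label{dirac}
\frac{\sigma(B)}{\rho^d}\le(ds)^q\left(\frac{\Lambda(B)}{\rho^d}\right)^{1-\theta}.
\end{equation}

Now let $\alpha=1$ and $1<p<n$. By the theorem of Kilpel\"ainen and Mal\'y
\cite{KM}, each test function $\varphi$ in \eqref{varkappa} satisfies
\[
A^{-1}\W_{1,p}\nu\le\varphi\le A\,\W_{1,p}\nu\quad\text{in }\R^n,
\qquad\nu=-\Delta_p\varphi,\quad A=A(p,n).
\]
Every finite $\nu\in\Mp$ arises in this way (see \cite{PV}, \cite[Sec.~1]{CV}).
Hence, as noted in \cite{V2},
\begin{equation}\label{compare}
A^{-1}\kappa(B)\le\varkappa(B)\le A\,\kappa(B).
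\end{equation}

\begin{Rem}
Estimate \eqref{compare} persists if \eqref{varkappa} is tested only on those
$\varphi$ for which $\Delta_p\varphi$ is in $L^1$, or even in $C_0^\infty$.
Indeed, truncating and mollifying a finite $\nu$ gives nonnegative
$\nu_j\in C_0^\infty$ of no greater mass, with
$\nu(B)\le\liminf_j\nu_j(B)$ for all balls $B$. By Fatou's lemma, such densities
suffice to compute $\kappa(B)$.
\end{Rem}

\begin{Rem}\label{rem-n}
For $p\ge n$ the only test function in \eqref{varkappa} is $\varphi\equiv0$
\cite[Sec.~2]{CV}. Read literally, \eqref{varkappa} would give $\varkappa=0$, and
the case $p\ge n$ of Theorem \ref{thm1}(ii) would fail. That case must be
understood with $\varkappa(B)$ equal to the constant $\kappa(B)$ in \eqref{kappa}
for $\alpha=1$, which makes sense for every $p$. The proof in \cite{V2} also
works with $\kappa$, and we adopt this reading.
\end{Rem}

\section{Main lemmas}\label{sec3}

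We call a function $\lambda$ from balls to $[0,\infty]$ \emph{superadditive} if
\[
\sum_j\lambda(B_j)\le\lambda(B)
\]
whenever $B_1,B_2,\dots$ are finitely or countably many disjoint balls contained
in a ball $B$. In particular, $\lambda$ is then monotone.

\begin{Lem}\label{lem-super}
The function $\Lambda$ defined by \eqref{Lambda} is superadditive.
\end{Lem}

\begin{proof}
We may assume that the family $B_1,\dots,B_N$ is finite and that
$\kappa(B)<\infty$. Given probability measures $\nu_1,\dots,\nu_N$, put
\[
t_j=\left(\int_{B_j}(\W_{\alpha,p}\nu_j)^q\,d\sigma\right)^{\frac1{1-\theta}}<\infty,
\qquad\nu=\sum_jt_j\nu_j,\qquad T=\sum_jt_j .
\]
Since $\nu\ge t_j\nu_j$, we have
$(\W_{\alpha,p}\nu)^q\ge t_j^\theta(\W_{\alpha,p}\nu_j)^q$. Therefore
\[
T=\sum_jt_j^\theta\int_{B_j}(\W_{\alpha,p}\nu_j)^q\,d\sigma
\le\int_B(\W_{\alpha,p}\nu)^q\,d\sigma\le\kappa(B)^q\,T^\theta,
\]
and so $T\le\Lambda(B)$. The supremum of $t_j$ over $\nu_j$ is $\Lambda(B_j)$,
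and the lemma follows.
\end{proof}

In the rest of this section, $0<d<n$ and $s>0$ are arbitrary, and $\lambda$ is
any superadditive function such that $\lambda(B(x,\rho))$ is lower semicontinuous
in $(x,\rho)$. We use the notation \eqref{WM}, and set
\begin{equation}\label{Sk}
S_k(x)=\sup_{0<\rho\le e^{-k}R}\,\min\{f_\lambda(x,\rho),f_\lambda(x,R)\},
\qquad k=0,1,2,\dots,
\end{equation}
the supremum being over both $\rho$ and $R$. These functions are lower
semicontinuous, and $M_\lambda=S_0\ge S_1\ge\cdots$.

We recall Vitali's covering lemma \cite[Theorem 1.2]{He}: \textit{A family of
balls in $\R^n$ with bounded radii has an at most countable disjoint subfamily
$\{B_j\}$ such that each ball of the family lies in some $5B_j$.} Here $5B$ is
the ball concentric with $B$ of five times the radius.

\begin{Lem}\label{lem-cover}
For all $\tau>0$ and $k\ge0$,
\[
|\{S_k>\tau\}|\le25^n\,e^{-k(n-d)}\,|\{M_\lambda>2^{-ds}\tau\}| .
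\]
\end{Lem}

\begin{proof}
Let $\Omega=\{M_\lambda>2^{-ds}\tau\}$. We may assume that $|\Omega|<\infty$.
Call a ball $B$ of radius $\rho$ \emph{heavy} if $\lambda(B)>\tau^{1/s}\rho^d$.
Every heavy ball lies in $\Omega$, since $B\subset B(y,2\rho)$ for $y\in B$.
Hence heavy balls have bounded radii, and each of them is contained in a heavy
ball $B$ for which $5B$ is not heavy. Apply Vitali's lemma to the family of all
such $B$, and let $P_j=5B_j$ have radius $R_j$. Then no $P_j$ is heavy, every
heavy ball lies in some $P_j$, and
\begin{equation}\label{sumP}
\sum_j|P_j|\le5^n|\Omega| .
\end{equation}

Let $E_j$ be the union of the heavy balls in $P_j$ of radius at most $e^{-k}R_j$.
If $S_k(x)>\tau$, then there are heavy balls $B(x,\rho)$ and $B(x,R)$ with
$\rho\le e^{-k}R$. The second lies in some $P_j$, so $R\le R_j$ and $x\in E_j$.
Thus $\{S_k>\tau\}\subset\bigcup_jE_j$.

Fix $j$ and apply Vitali's lemma again. We obtain disjoint heavy balls
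$D_i\subset P_j$, of radii $\rho_i\le e^{-k}R_j$, with $E_j\subset\bigcup_i5D_i$.
By superadditivity,
\[
\tau^{1/s}\sum_i\rho_i^d\le\sum_i\lambda(D_i)\le\lambda(P_j)\le\tau^{1/s}R_j^d .
\]
Consequently
\[
\sum_i\rho_i^n\le(e^{-k}R_j)^{n-d}\sum_i\rho_i^d\le e^{-k(n-d)}R_j^n,
\]
which gives $|E_j|\le5^ne^{-k(n-d)}|P_j|$. Sum over $j$ and use \eqref{sumP}.
\end{proof}

\begin{Lem}\label{lem-norm}
For every $0<r<\infty$,
\[
(ds)^{-1}\|M_\lambda\|_{L^r(\R^n)}\le\|W_\lambda\|_{L^r(\R^n)}
\le C(n,d,s,r)\,\|M_\lambda\|_{L^r(\R^n)} .
\]
\end{Lem}

\begin{proof}
Both estimates come from the pointwise bounds
\begin{equation}\label{pointwise}
(ds)^{-1}M_\lambda\le W_\lambda\le\sum_{k=0}^\infty S_k .
\end{equation}
The first bound holds because $\lambda$ is monotone: for every $R>0$,
\[
W_\lambda(x)\ge\lambda(B(x,R))^s\int_R^\infty\rho^{-ds}\,\frac{d\rho}\rho
=(ds)^{-1}f_\lambda(x,R).
\]
For the second, fix $x$ and $\tau>0$, and let $m$ be the number of $k\ge0$ with
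$S_k(x)>\tau$. If $m<\infty$, then $S_m(x)\le\tau$. So any two radii at which
$f_\lambda(x,\cdot)>\tau$ have ratio less than $e^m$, and there are no such radii
if $m=0$. In all cases,
\[
\int_{\{\rho:\,f_\lambda(x,\rho)>\tau\}}\frac{d\rho}\rho\le m
=\sum_{k=0}^\infty\chi_{\{S_k>\tau\}}(x).
\]
Integration over $0<\tau<\infty$ completes the proof of \eqref{pointwise}.

Integrating Lemma \ref{lem-cover} against $r\tau^{r-1}d\tau$, we get
\[
\|S_k\|_{L^r}\le25^{n/r}\,2^{ds}\,e^{-k(n-d)/r}\,\|M_\lambda\|_{L^r}.
\]
With $a=\min(r,1)$, the functional $\|\cdot\|_{L^r}^a$ is subadditive. Hence
\[
\|W_\lambda\|_{L^r}^a\le\sum_{k=0}^\infty\|S_k\|_{L^r}^a
\le\frac{(25^{n/r}\,2^{ds})^a}{1-e^{-a(n-d)/r}}\,\|M_\lambda\|_{L^r}^a .\qedhere
\]
\end{proof}

\section{Proofs of the main theorems and the corollary}\label{sec4}

We return to the parameters \eqref{param}.

\begin{proof}[Proof of Theorem \ref{thm2}]
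By Lemma \ref{lem-super}, we may take $\lambda=\Lambda$ in Lemma \ref{lem-norm}.
This is the asserted equivalence.

If $\sigma\ne0$, then $\Lambda(B(0,R))>0$ for some $R$, by \eqref{dirac}. For
$|x|>R$ we have $B(0,R)\subset B(x,2|x|)$, so
\[
M_\Lambda(x)\ge\Lambda(B(0,R))^s\,(2|x|)^{-ds}.
\]
Thus $M_\Lambda\notin L^r(\R^n)$ when $dsr\le n$, that is, when
$r\le\frac{n(p-1)}{n-\alpha p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $p<n$. By \eqref{compare}, $\K_{p,q}\sigma\approx\K_{1,p,q}\sigma$ and
$\M_{p,q}\sigma\approx\M_{1,p,q}\sigma$ pointwise, with constants depending only
on $p,q,n$. Both (i) and (ii) now follow from Theorem \ref{thm2} with $\alpha=1$.

Let $p\ge n$ and $\sigma\ne0$. Since $\W_{1,p}\delta_0\equiv\infty$, we have
$\kappa(B)=\infty$ whenever $\sigma(B)>0$. Hence $\K_{p,q}\sigma\equiv\infty$
(see Remark \ref{rem-n}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
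By \eqref{compare}, the two equations can be treated together, with $\alpha=1$
for \eqref{pde}. If $u\in L^r(\R^n)$ is a nontrivial supersolution, then
$W_\Lambda\le Cu$ by the second inequality in \eqref{bilateral}. So
$M_\Lambda\in L^r(\R^n)$.

Conversely, let $M_\Lambda\in L^r(\R^n)$. Then $W_\Lambda\in L^r(\R^n)$ by
Theorem \ref{thm2}. Moreover, $M_\sigma\le CM_\Lambda^{1-\theta}$ by
\eqref{dirac}. Lemma \ref{lem-norm}, with $\lambda=\sigma$ and exponent
$r/(1-\theta)$, shows that
$(\W_{\alpha,p}\sigma)^{\frac{p-1}{p-1-q}}\in L^r(\R^n)$. Neither potential is
identically infinite, so there is a positive solution satisfying
\eqref{bilateral}, and it lies in $L^r(\R^n)$.
\end{proof}

\begin{Rem}
Lemma \ref{lem-norm} with $(sr,1)$ in place of $(s,r)$ gives
\[
\int_{\R^n}\int_0^\infty f_\Lambda(x,\rho)^r\,\frac{d\rho}\rho\,dx
\approx\int_{\R^n}M_\Lambda^r\,dx .
\]
Together with Theorem \ref{thm2}, this recovers the Wolff inequality of
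\cite{V1} in its form for balls. When $\lambda$ is a measure, Lemma
\ref{lem-norm} is the unweighted case of the inequalities of \cite{MW} and
\cite{JPW}.
\end{Rem}

\end{document}
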